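\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{clm}[theo]{Claim}
\newtheorem{definition}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A Short Proof of Corruption Detection in Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every vertex of a network is truthful or corrupt, and reports on its
neighbors. Truthful vertices report correctly and corrupt ones
arbitrarily. Alon, Mossel and Pemantle proved that on a $d$-regular
Ramanujan graph with a truthful majority, the reports determine all
but an $O(1/d)$ fraction of the vertices of each type. We give a short
proof of their theorem, with a better constant. It uses the expander
mixing lemma once and has no case analysis: a natural family of sets of
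truthful vertices is closed under intersection, and its smallest member
is the answer. The same argument applies to directed graphs. We also
show, by a separate argument, that in the undirected case detection
takes linear time even when the majority is a single vertex. The
original algorithm is exponential in this range.
\end{abstract}

\section{Introduction}

In the diagnosis model of Preparata, Metze and Chien~\cite{PMC}, the
agents of a network audit their neighbors, and an observer tries to
work out from the audits who is corrupt. The corrupt agents may lie and
collude. In a sparse network they can surround a few agents completely,
so the observer cannot hope to classify everyone. Alon, Mossel and
Pemantle~\cite{AMP} showed that on a good expander the observer can
classify almost everyone, with no errors, as soon as the truthful agents
outnumber the corrupt ones.

The purpose of this note is to prove their theorem more simply. The
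whole proof is in Subsection~\ref{sub:main}, and it relies on no outside
result. The remaining sections contain extensions.

\subsection{Formal Definitions and Main Results}

Let $G=(V,E)$ be a graph or digraph on $n$ vertices. For the purpose of
reporting, an undirected edge counts as two opposite directed edges.

\begin{definition}
A \emph{report} $\rho$ gives each directed edge a label in
$\{\mathsf t,\mathsf c\}$. A set $T\subseteq V$ is \emph{compatible}
with $\rho$ if, for every edge $(u,v)$ with $u\in T$, we have
$\rho(u,v)=\mathsf t$ exactly when $v\in T$. The vertices of $T$ are
then called \emph{truthful} and those of $B=V\setminus T$
\emph{corrupt}. A compatible set is \emph{admissible} if $|T|>|B|$.
A report is \emph{feasible} if it has an admissible set.
\end{definition}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices
whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy
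$|\lambda_i|\le\lambda$ for $i\ge2$. Linear time means time $O(n+|E|)$.
The main theorem of~\cite{AMP} (Theorem~1.4 there) is as follows.

\begin{theo}[Alon, Mossel and Pemantle]\label{t:amp}
Suppose $G$ is an $(n,d,\lambda)$-graph with $d\ge100$ and
$\lambda\le2\sqrt{d-1}$. From any feasible report one can compute sets
$T',B'$ such that every admissible $T$, with complement $B$, satisfies
\[
T'\subseteq T,\qquad B'\subseteq B,\qquad
|T\setminus T'|\le\frac{32}{d}|B|,\qquad
|B\setminus B'|\le\frac{32}{d}|B|.
\]
If some admissible set has more than $(1+\frac{12}{d})\frac n2$
vertices, the computation takes linear time.
\end{theo}

Our proof bounds the sum of the two errors by $16|B|/d$. In
Subsection~\ref{sub:linear} we go on to remove the hypothesis from the
last sentence of the theorem.

\begin{theo}\label{t:linear}
The sets in Theorem~\ref{t:amp} can be computed in linear time from
every feasible report.
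\end{theo}

This is consistent with the $NP$-hardness result
\cite[Theorem~1.5]{AMP}, which concerns deciding whether a report is
feasible. Our algorithm is promised feasibility, and it does not
produce an admissible set.

\subsection{Results for directed graphs}

Write $N^+(A)$ and $N^-(A)$ for the sets of out-neighbors and
in-neighbors of vertices of $A$. Our proof also gives the directed
detection theorem \cite[Theorem~1.8]{AMP}, in the following form.

\begin{theo}\label{t:dir}
For all $c_1,c_2>0$ there are $d_0,c_3,c_4$ with the following property.
Let $d\ge d_0$ and $n\ge9d$, and let $G$ be a digraph on $n$ vertices in
which
\begin{enumerate}
\item[(a)] $|N^+(A)|,|N^-(A)|\ge c_1d|A|$ whenever $|A|\le n/(9d)$;
\item[(b)] any two disjoint sets, of sizes at least $c_2n/d$ and $n/4$
respectively, are joined by edges in both directions.
\end{enumerate}
Then the conclusions of Theorem~\ref{t:amp} hold, with $c_3$ and $c_4$
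in place of $32$ and $12$.
\end{theo}

Conditions (a) and (b) are two of the three expansion properties of the
digraphs in \cite[Proposition~1.7]{AMP}. We do not revisit their
construction.

\subsection{Related Work}

The closest work, and the only earlier proof of Theorem~\ref{t:amp} that
we know, is~\cite{AMP}. That proof first derives expansion at three
scales. It then finds a giant truthful component in the graph $H$ of
edges whose ends vouch for each other, and distinguishes cases according
to whether $H$ has one or two giant components. In the second case it
contracts the components and compares heavy independent sets in the
resulting weighted graph.

We keep several things from~\cite{AMP}. The output is the same, and so
is the linear-time algorithm for a large majority. Our
Lemma~\ref{l:sep} is a variant of their Lemma~2.4. The idea of examining
what two solutions have in common appears in their Claim~2.9. The fact
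behind our Claim~\ref{c:two}, that a vertex truthful in two solutions
has no neighbor on which they disagree, is the classical
distinguishability criterion for this model; see Dahbura and
Masson~\cite{DM}. The local search for a large cut in
Subsection~\ref{sub:linear} is a folklore procedure.

Among later papers, Jin, Mossel and Ramnarayan~\cite{JMR} find a
truthful vertex in linear time in any graph, provided that the number of
corrupt vertices is at most half the number needed to make this
impossible. Their guarantee therefore does not reach a bare majority.
Alweiss~\cite{Al} studies noisy reports, and uses the theorem
of~\cite{AMP} as a black box.

\subsection{Techniques}

We need a single expansion property: if the boundary of a set is less
than twice as large as the set, then the set and its boundary cover
almost the whole graph. Fix one admissible set $T$, and consider its
subsets whose boundary is small in this sense and entirely corrupt.
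Each contains most of $T$, so they are closed under intersection and
there is a smallest one. A one-line count shows that the intersection of
$T$ with any other admissible set belongs to the family. Hence the
smallest member is truthful in every solution. This replaces the search
for a giant component, the case distinction and the weighted graph.

\section{Proofs}

\subsection{Undirected graphs}\label{sub:main}

We prove a statement for general $\lambda$.

\begin{theo}\label{t:gen}
Let $G$ be an $(n,d,\lambda)$-graph with
$\epsilon=\lambda^2/d^2\le1/15$, and put
$\theta=3\epsilon/(1-3\epsilon)\le1/4$. From any feasible report one can
compute sets $T',B'$ such that every admissible $T$ satisfies
\[
T'\subseteq T,\qquad B'\subseteq B,\qquad
|V\setminus(T'\cup B')|\le\theta|B|.
\]
If some admissible set has more than $(1+3\epsilon)n/2$ vertices, the
computation takes linear time.
\end{theo}

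Theorem~\ref{t:amp} is a special case. There $\epsilon<4/d\le1/25$, so
$\theta\le4\epsilon<16/d$ and $3\epsilon<12/d$.

Let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ that are
adjacent. Splitting the indicator vectors of $X$ and $Y$ into a constant
part and an orthogonal part, and applying Cauchy--Schwarz, gives the
expander mixing lemma (see \cite{AC,HLW}):
\begin{equation}\label{e:mix}
\Bigl|e(X,Y)-\frac dn|X||Y|\Bigr|\le
\frac\lambda n\sqrt{|X|(n-|X|)\,|Y|(n-|Y|)}.
\end{equation}
Let $\partial X$ be the set of vertices outside $X$ that have a neighbor
in $X$, and let $R(X)=V\setminus(X\cup\partial X)$.

\begin{lemma}\label{l:sep}
If $|\partial X|<2|X|$, then $|R(X)|\le\theta|\partial X|$.
\end{lemma}

\begin{pf}
Let $x,z,r$ be the sizes of $X,\partial X,R(X)$. Since $e(X,R(X))=0$,
inequality (\ref{e:mix}) gives
\[
xr\le\epsilon(n-x)(n-r)=\epsilon(r+z)(x+z)\le3\epsilon x(r+z).
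\]
As $x>0$, we get $(1-3\epsilon)r\le3\epsilon z$.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{t:gen}:}
Fix an admissible $T$, with complement $B$. Call $X\subseteq T$ a
\emph{core} if $\partial X\subseteq B$ and $|\partial X|<2|X|$. Because
$|B|<|T|$, the second condition follows from the first when
$|X|\ge|T|/2$. In particular $T$ is a core. For any core $X$ we have
$T\setminus X\subseteq R(X)$, so Lemma~\ref{l:sep} gives
\begin{equation}\label{e:core}
|T\setminus X|\le\theta|B|<|T|/4.
\end{equation}

\begin{clm}\label{c:min}
There is a core $C$ that is contained in every core.
\end{clm}

\begin{pf}
If $X$ and $Y$ are cores, then
$\partial(X\cap Y)\subseteq\partial X\cup\partial Y\subseteq B$, and
$|X\cap Y|>|T|/2$ by (\ref{e:core}). So $X\cap Y$ is a core. Let $C$ be
the intersection of all cores.
\end{pf}

\begin{clm}\label{c:two}
If $T^*$ is admissible, with complement $B^*$, then $T\cap T^*$ is a
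core and $\partial(T\cap T^*)\subseteq B\cap B^*$.
\end{clm}

\begin{pf}
A vertex of $\partial(T\cap T^*)$ is reported on by a vertex that is
truthful in both solutions, so it has the same type in both. It is not
in $T\cap T^*$, so it is in $B\cap B^*$. Finally,
$|T\cap T^*|-|B\cap B^*|=|T|+|T^*|-n>0$.
\end{pf}

The algorithm finds $T$ and $C$ by exhaustive search, and outputs $T'=C$
and $B'=\partial C$. Let $T^*$ be any admissible set. By the two claims,
$C\subseteq T\cap T^*$. Since $\partial C\subseteq B$ is disjoint from
$T\cap T^*$, we also have
$\partial C\subseteq\partial(T\cap T^*)\subseteq B^*$. By
Lemma~\ref{l:sep}, the number of unclassified vertices is
$|R(C)|\le\theta|\partial C|\le\theta|B^*|$. This proves the first
assertion.

For the running time, let $H$ be the spanning subgraph of $G$ formed by
the edges labeled $\mathsf t$ in both directions. It contains every edge
inside $T$ and no edge between $T$ and $B$. Thus each component of the
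induced graph $G[T]$ is a component of $H$.

\begin{clm}\label{c:conn}
$C$ is a component of $H$.
\end{clm}

\begin{pf}
As $\partial C\subseteq B$, the set $C$ is a union of components of
$G[T]$. Let $K$ be one of them. Both $K$ and $T\setminus K$ have their
boundary in $B$, so the larger of the two is a core and contains $C$.
This cannot be $T\setminus K$, so $C=K$.
\end{pf}

Now suppose $T$ was chosen with $|T|>(1+3\epsilon)n/2$. Then
$|B|<(1-3\epsilon)n/2$, so $\theta|B|\le3\epsilon n/2$, and
(\ref{e:core}) gives $|C|>n/2$. Therefore $C$ is the largest component
of $H$, and $C$ and $\partial C$ are found in linear time.
\hfill$\Box$

\subsection{Linear time with a bare majority}\label{sub:linear}

This subsection is not needed for Theorem~\ref{t:amp}. We keep the
notation above and show how to pick out $C$ among the components of $H$
without knowing $T$.

\medskip\noindent{\bf Proof of Theorem~\ref{t:linear}:}
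We use only that $\epsilon\le1/24$, which gives $\theta\le1/7$ and
$\lambda<3d/14$. By (\ref{e:core}), $|T\setminus C|<n/14$, and so
$|C|>n/3$. If $H$ has only one component with more than $n/3$ vertices,
it is $C$. Otherwise there are exactly two, $V_1$ and $V_2$, and $C$ is
one of them.

We maintain a partition $V=P_1\sqcup P_2$ into unions of components of
$H$, with $V_i\subseteq P_i$. Initially $P_2=V_2$. An edge of $G$
\emph{crosses} if it joins $P_1$ to $P_2$. For a component $K$ of $H$,
let $m(K)$ be the number of edges of $G$ with exactly one end in $K$.
Repeat the following step for as long as possible: if $K\ne V_1,V_2$ and
fewer than $\frac25m(K)$ of these edges cross, move $K$ to the other
side.

A move raises the number of crossing edges by more than $m(K)/5$. Hence
the process stops, and the sum of $m(K)$ over all moves is at most
$5|E|$. Store with each component its side, its list of outgoing edges,
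and the number of these that cross. Keep a queue of components to be
checked, initially all of them, and add a component whenever its count
changes. A move then costs $O(m(K))$, so the total time is linear. The
next claim identifies $C$ and completes the proof.

\begin{clm}
When the process stops, the side containing $C$ has more than $n/2$
vertices.
\end{clm}

\begin{pf}
Say $C=V_1$, and put $Y=T\cap P_2$ and $Z=B\cap P_1$. Since
$|P_1|=|T|-|Y|+|Z|$, it is enough to show that $|Z|\ge|Y|$. Suppose
$|Z|<|Y|$. As $Y\subseteq T\setminus C$, we have $|Y|<n/14$, and
(\ref{e:mix}) gives
\[
\max\{e(Y,Y),e(Y,Z)\}\le\Bigl(\frac{d|Y|}{n}+\lambda\Bigr)|Y|
<\frac27d|Y|.
\]
The set $Y$ is a union of components of $G[T]$, each too small to be
$V_1$ or $V_2$. An edge leaving one of them ends in $B$, and it crosses
exactly when it ends in $Z$. No move is available, so
$e(Y,Z)\ge\frac25e(Y,B)$. Therefore
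\[
d|Y|=e(Y,Y)+e(Y,B)\le e(Y,Y)+\tfrac52e(Y,Z)<d|Y|,
\]
a contradiction.
\end{pf}

\section{Directed Graphs}

Let $G$ be as in Theorem~\ref{t:dir}. Set $\delta=c_2/d$,
$M=\max\{1,18c_2\}$ and $\gamma=c_1/M$, and take $d_0=5/\gamma$,
$c_3=2/\gamma$ and $c_4=4/\gamma$. In this section
$\partial X=N^+(X)\setminus X$, $R(X)=V\setminus(X\cup\partial X)$, and
$\theta=1/(\gamma d-1)$. Note that $\theta\le\min\{1/4,c_3/d\}$.

\begin{lemma}\label{l:dir}
If $|\partial X|<2|X|$, then $|R(X)|\le\theta|\partial X|$. The same
holds with all edges reversed.
\end{lemma}

\begin{pf}
We have $\lfloor n/(9d)\rfloor\ge n/(18d)$. So any set $A$ with
$|A|<\delta n$ has a subset of size between $|A|/M$ and $n/(9d)$, and
(a) gives $|N^\pm(A)|\ge\gamma d|A|$.

Since $|N^+(X)|<3|X|$ and $\gamma d\ge5$, it follows that
$|X|\ge\delta n$. No edge goes from $X$ to $R=R(X)$, so $|R|<n/4$ by
(b). Then $3|X|>n-|R|>3n/4$, and (b) now gives $|R|<\delta n$. Finally
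$N^-(R)\subseteq R\cup\partial X$, so
$\gamma d|R|\le|R|+|\partial X|$, as required. Conditions (a) and (b)
are unchanged when the edges are reversed.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t:dir}]
Define cores as before. With Lemma~\ref{l:dir} in place of
Lemma~\ref{l:sep}, inequality (\ref{e:core}), Claims~\ref{c:min}
and~\ref{c:two}, and the paragraph that follows them hold word for word.
So $T'=C$ and $B'=\partial C$ are as required.

It remains to find $C$ in linear time when $|T|>(1+c_4/d)n/2$, which
implies $|T|>n/2+\theta n$. Let $H$ consist of the edges labeled
$\mathsf t$. It contains $G[T]$, and none of its edges leaves $T$. Hence
the strong components $K_1,\dots,K_s$ of $G[T]$ are strong components of
$H$. Number them so that no edge goes from a later one to an earlier
one, and let $j$ be the largest index with
$|K_j\cup\dots\cup K_s|\ge|T|/2$. This union is a core, and
$K_1\cup\dots\cup K_j$ is a core of the reversed digraph. By
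Lemma~\ref{l:dir}, each omits at most $\theta|B|$ vertices of $T$. Thus
$|K_j|\ge|T|-2\theta|B|>n/2$.

The set of vertices reachable from $K_j$ in $H$ is a core, so it
contains $C$. Conversely, $C$ meets $K_j$ by (\ref{e:core}), and no edge
of $H$ leaves $C$. So $C$ is exactly the set reachable from the largest
strong component of $H$, which can be computed in linear
time~\cite{Ta}.
\end{pf}

\section{Discussion and Open Problems}

Apart from the running time, the proof of Theorem~\ref{t:gen} applies to
any graph or digraph that satisfies the statement of Lemma~\ref{l:sep}
with some $\theta\le1/4$. Regularity and eigenvalues serve only to
verify that statement. The proof of Theorem~\ref{t:linear} uses more,
since it needs an upper bound on the number of edges between two small
sets.

\begin{quest}
Is detection with a bare majority possible in linear time under the
statement of Lemma~\ref{l:sep} alone? Is it possible for the digraphs
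of Theorem~\ref{t:dir}?
\end{quest}

\end{document}
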